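\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Nonlocal Harnack inequalities without symmetry]{Nonlocal Harnack inequalities for sign-changing solutions without symmetry: an approach via a fractional Pizzetti formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the boundary Harnack inequality for antisymmetric solutions of fractional Schr\"odinger equations needs no symmetry, and that the hyperplane can be replaced by the nodal cone of any solid harmonic polynomial.

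We also determine all the sign patterns under which $s$-harmonic functions satisfy interior estimates without tails: they are exactly those compatible with the sign of a polynomial. Under any other pattern, $s$-harmonic functions locally approximate arbitrary nonnegative profiles.

The proofs combine a fractional version of Pizzetti's mean value formula with division in the complex domain.
\end{abstract}

\maketitle

\section{Introduction}

A positive harmonic function cannot be small at one point and large at a nearby one. This is the content of the Harnack inequality, and it requires no information on the function outside the region where it is harmonic. For the fractional Laplacian $(-\Delta)^s$, with $s\in(0,1)$, the same conclusion holds for solutions that are nonnegative in all of $\R^n$. Kassmann showed that local positivity is not enough~\cite{K07}, and that in general one must add a weighted integral of the negative part of the solution, a \emph{tail}~\cite{K11}. In fact, by a theorem of Dipierro, Savin and Valdinoci~\cite{DSV}, sign-changing $s$-harmonic functions are locally dense among all functions, so they obey no purely local estimate.\medskip

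The main known exception is given by functions that are odd with respect to a hyperplane, which arise in the method of moving planes. After the case $c=0$ was treated in~\cite{CDPPV}, the following boundary Harnack inequality was obtained in~\cite[Theorem~1.4]{DTV}.

\begin{theorem}\label{thm:old}
Let $u\in C^{2s+\delta}(B_1)$ be odd in $x_1$, with $x_1u\ge0$ in $\R^n$ and with $x_1u(x)(1+|x|)^{-n-2-2s}$ integrable. If $c$ is bounded and $(-\Delta)^su+cu=0$ in $B_1\cap\{x_1>0\}$, then
\[
 \sup_{B_{1/2}\cap\{x_1>0\}}\frac{u}{x_1}\le C(n,s,\|c\|_\infty)\inf_{B_{1/2}\cap\{x_1>0\}}\frac{u}{x_1}.
\]
\end{theorem}

Dipierro, Kwa\'snicki, Thompson and Valdinoci~\cite{DKTV} explained this result by means of Bochner's relation, which turns an odd solution in $\R^n$ into a positive solution in $\R^{n+2}$, and they extended it to other radial kernels. For recent developments and applications, see~\cite{DPTV,SX}. All these arguments use the reflection to cancel the negative values of $u$ against the positive ones. It is therefore natural to ask which sign-changing solutions satisfy a Harnack inequality without tails, and whether symmetry is the actual reason for it.\medskip

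We prove that the reason is algebraic: what matters is that $u$ has the same sign as a polynomial. Throughout the paper, a \emph{solution} in an open set $\Omega$ is a real function $u$, continuous in $\Omega$ and with $(1+|y|)^{-n-2s}u(y)$ integrable in $\R^n$, such that
\begin{equation}\label{eq}
 (-\Delta)^su+cu=0\quad\text{in }\Omega,\qquad \|c\|_{L^\infty(\Omega)}\le\Lambda,
\end{equation}
in the sense of distributions. When $c=0$ we call $u$ \emph{$s$-harmonic}. Given an integer $\ell\ge0$, we write
\[
 \T(w)=\int_{\R^n}\frac{|w(y)|}{(1+|y|)^{n+2\ell+2s}}\,dy,\qquad w^-=\max\{-w,0\}.
\]
A \emph{solid harmonic polynomial} is a homogeneous harmonic polynomial.

\begin{theorem}\label{thm:harnack}
Let $V$ be a solid harmonic polynomial of degree $\ell$, with $\sup_{B_1}|V|=1$. Let $u$ be a solution in $B_1$ such that $Vu\ge0$ in $B_1$.

Then $u/V$ extends to a H\"older continuous function in $B_{1/2}$, and
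\[
 \sup_{B_{1/2}}\frac uV\le C\Big(\inf_{B_\rho}\frac uV+\T\big((Vu)^-\big)\Big),
\]
where $C>0$ and $\rho\in(0,\frac12)$ depend only on $n$, $s$, $\ell$ and $\Lambda$. In particular, if $Vu\ge0$ in $\R^n$, then $u/V$ satisfies the Harnack inequality in $B_\rho$ with no tail.
\end{theorem}

For $V=1$ this is an inequality of Kassmann's type. For $V=x_1$ it gives the conclusion of Theorem~\ref{thm:old}, in the ball $B_\rho$, for functions that need not be odd. Without antisymmetry, $\rho$ must depend on $\Lambda$ (Remark~\ref{rem:radius}), and the equation has to hold across the hyperplane, as the counterexample in~\cite[Appendix~A]{DTV} indicates. Other choices of $V$ cover the sign pattern of the Simons cone and the alternating pattern of the chambers of any finite reflection group, again with no symmetry of $u$.

For the Laplacian, Harnack inequalities for quotients of solutions with a common nodal set were found by Mangoubi~\cite{Man} and by Logunov and Malinnikova~\cite{LM15,LM16}; see~\cite{LL,TTV} for variable coefficients. We are not aware of an earlier result of this kind for the fractional Laplacian without a symmetry assumption.\medskip

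Theorem~\ref{thm:harnack} rests on estimates which hold for an arbitrary polynomial.

\begin{theorem}\label{thm:poly}
Let $Q$ be a real polynomial of degree at most $\ell$, with $\sup_{B_1}|Q|=1$, and let $u$ be a solution in $B_1$. Set $\tau=\T\big((Qu)^-\chi_{\R^n\setminus B_1}\big)$. Then $\|u\|_{C^s(B_{1/2})}\le C\,\T(Qu)$, and moreover:
\begin{enumerate}
\item[\rm(a)] $\T(Qu)\le C\big(\|u\|_{L^1(B_1)}+\tau\big)$;
\item[\rm(b)] if $Qu\ge0$ in $B_1$, then, for all $x\in B_{1/2}$ and $r\in(0,\frac12]$,
\[
 \T(Qu)\le C\bigg(\frac1{r^{n+2\ell}}\int_{B_r(x)}Qu\,dy+\tau\bigg).
\]
\end{enumerate}
The constant $C$ depends only on $n$, $s$, $\ell$ and $\Lambda$.
\end{theorem}

Thus, if $Qu\ge0$ in $\R^n$, the average of $|u|$ over $B_r(x)$ is at least $C^{-1}r^{2\ell}\sup_{B_{1/2}}|u|$, however large the negative part of $u$ is and however singular the set $\{Q=0\}$ is. For instance, this applies to all radial solutions with $m$ changes of sign, with $\ell=2m$.

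The algebraic assumption is also necessary. Given disjoint measurable sets $E_+,E_-\subset\R^n$, we say that $u$ \emph{follows the pattern} $(E_+,E_-)$ if $u\le0$ a.e.\ outside $E_+$ and $u\ge0$ a.e.\ outside $E_-$.

\begin{theorem}\label{thm:iff}
Suppose that $E_+$ contains a ball centered at $x_0$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] There is a nonzero polynomial $Q$ with $Q\ge0$ a.e.\ in $E_+$ and $Q\le0$ a.e.\ in $E_-$.
\item[\rm(ii)] There is $C>0$ such that, for all $x\in\R^n$ and $r>0$,
\[
 \sup_{B_r(x)}|u|\le\frac C{r^n}\int_{B_{r/2}(x)}|u|\,dy
\]
whenever $u$ follows the pattern and is $s$-harmonic in $B_{2r}(x)$.
\end{enumerate}
If these conditions fail, then for every nonnegative $g\in C_c(B_1)$, every $\varepsilon>0$ and every sufficiently small $r$ there is a function $u$ which follows the pattern, is positive and $s$-harmonic in $B_r(x_0)$, and satisfies $|u(x_0+rx)-g(x)|\le\varepsilon$ for all $x\in B_1$.
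\end{theorem}

For example, let $n\ge2$ and $E_+=\R^n\setminus E_-$. If $E_-$ is a ball, there are estimates without tails. If $E_-$ is a cube, every nonnegative profile can be approximated, because a polynomial that changes sign across a face also changes sign across the rest of the hyperplane containing it.

Our method is specific to the fractional Laplacian, and we make no claim about the general kernels of~\cite{DKTV}.\medskip

The paper is organized as follows. Section~\ref{sec:heur} describes the idea for the Laplacian. Section~\ref{sec:piz} contains the fractional Pizzetti formula and its consequences for $s$-harmonic functions. Theorems~\ref{thm:poly}, \ref{thm:harnack} and~\ref{thm:iff} are proved in Sections~\ref{sec:pot}, \ref{sec:quot} and~\ref{sec:nec}, respectively. In Section~\ref{sec:add} we prove, for $c=0$, a Harnack inequality for \emph{every} conical sign pattern, and an explicit inequality in the whole ball when $x_1u\ge0$.

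\section{Multiplying instead of reflecting: a heuristic discussion}\label{sec:heur}

Let $h$ be harmonic and let $Q$ be a polynomial of degree $\ell$. Then $\Delta^{\ell+1}(Qh)=0$. By Pizzetti's formula, the mean of $Qh$ over $\partial B_r$ is therefore a polynomial in $r$ of degree at most $2\ell$, and such a polynomial cannot decay faster than $r^{2\ell}$ as $r\to0$. If $Qh\ge0$, there is no cancellation in the mean, so this is a lower bound on the size of $h$ at small scales. If in addition $Q$ is homogeneous and $h=fQ$ with $f$ continuous, then $Qh=fQ^2$ already vanishes to order $2\ell$. Hence $f(0)$ cannot be small, which is a Harnack inequality for $h/Q$.

For the fractional Laplacian, the mean over a sphere will be replaced by a weighted mean over the exterior of a ball. This has the advantage of controlling the tail of $Qh$ as well. There is, however, a new difficulty. The tail of $Qh$ gives no bound for the tail of $h$, which may carry an arbitrarily large mass near $\{Q=0\}$, so the usual interior estimates do not apply. We will instead estimate $Qh$ in a complex neighborhood of the ball, where division by $Q$ is a bounded operation.

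\section{A fractional Pizzetti formula and its consequences}\label{sec:piz}

\subsection{Notation}

Constants $C$, and those implicit in the symbol $\asymp$, depend only on $n$, $s$, $\ell$ and $\Lambda$. We write $\|f\|_B=\sup_B|f|$, and we denote by $\PP_\ell$ the real polynomials on $\R^n$ of degree at most $\ell$. By equivalence of norms and compactness, for $P,Q\in\PP_\ell$, $t\le r$ and any ball $B$,
\begin{equation}\label{polynorm}
 \|Q\|_{B_r(x)}\le C(r/t)^\ell\|Q\|_{B_t(x)},\qquad \|PQ\|_B\asymp\|P\|_B\|Q\|_B .
\end{equation}
We also use two facts of real algebraic geometry, see~\cite[Chapters~2 and~4]{BCR}. If a polynomial takes both signs in a ball, its zero set in that ball has dimension $n-1$. The common zeros of two coprime polynomials form a set of dimension at most $n-2$. In particular, an irreducible polynomial $R$ divides every polynomial that vanishes on an $(n-1)$-dimensional subset of $\{R=0\}$.

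The rescaled version of $\T$ is
\[
 \T(w;x,r)=\T\big(w(x+r\,\cdot)\big)=\frac1{r^n}\int_{\R^n}\frac{|w(y)|\,dy}{(1+|y-x|/r)^{n+2\ell+2s}} .
\]
It changes by a bounded factor if $r$ is multiplied by a factor bounded above and below, or if $x$ is moved by a bounded multiple of $r$. Moreover,
\begin{equation}\label{Tscale}
 \T(w;x,t)\le(r/t)^n\,\T(w;x,r)\qquad\text{for }t\le r.
\end{equation}

If $h$ is $s$-harmonic in a neighborhood of $\overline{B_r}$, the Poisson formula states that, for $x\in B_r$,
\begin{equation}\label{poisson}
 \Big(1-\frac{|x|^2}{r^2}\Big)^{-s}h(x)=\gamma_{n,s}\,r^{2s}\int_{|y|>r}\frac{h(y)\,dy}{(|y|^2-r^2)^s\,|x-y|^n},
\end{equation}
with $\gamma_{n,s}>0$. Conversely, \eqref{poisson} extends any bounded exterior datum to an $s$-harmonic function in $B_r$; see~\cite{BB,Buc}. If $z\in\C^n$ and $|z|<2r/5$, then $|\sum_j(z_j-y_j)^2-|y|^2|\le\frac{24}{25}|y|^2$ for $|y|>r$. Hence $h$ extends holomorphically to the complex ball $\{|z|<2r/5\}$.

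\subsection{The mean value formula}

For a polynomial $A$ and $y\ne0$, we set
\[
 A^\sharp(y)=A(\partial_x)|x-y|^{-n}\big|_{x=0}.
\]

\begin{lemma}\label{lem:hobson}
The map $A\mapsto|y|^{n+2d}A^\sharp$ is a linear bijection of the space of homogeneous polynomials of degree $d$.

Consequently, for $Q\in\PP_\ell$ there is $A_Q\in\PP_{2\ell}$, depending linearly on $Q$, such that $A_Q^\sharp(y)=Q(y)|y|^{-n-2\ell}$. The part of $A_Q$ of degree $2\ell$ depends only on $Q(0)$.
\end{lemma}

\begin{proof}
If $H$ is a solid harmonic polynomial of degree $j$, then Hobson's formula, which is the differential form of Bochner's relation, gives
\[
 H(-\partial)|y|^{-a}=a(a+2)\cdots(a+2j-2)\,H(y)|y|^{-a-2j}.
\]
Also, $\Delta|y|^{-a}=a(a+2-n)|y|^{-a-2}$. These coefficients are positive for $a\ge n$. Thus each polynomial $|y|^{2i}H(y)$ with $2i+j=d$ is an eigenvector of our map with a positive eigenvalue, and these polynomials span the space.

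If $Q_j$ is the homogeneous part of $Q$ of degree $j$, we apply the first claim, with $d=2\ell-j$, to $|y|^{2\ell-2j}Q_j(y)$. Summing over $j$ gives $A_Q$.
\end{proof}

We define the means
\[
 \M_rw(x)=\kappa\int_{|y|>1}\frac{w(x+ry)}{(|y|^2-1)^s\,|y|^{n+2\ell}}\,dy,
\]
where $\kappa>0$ is such that $\M_r1=1$.

\begin{lemma}[Fractional Pizzetti formula]\label{lem:piz}
Let $h$ be $s$-harmonic in $B_R(x)$ and let $Q\in\PP_\ell$. Then, for $0<r<R$,
\[
 \M_r(Qh)(x)=Q(x)h(x)+\sum_{j=1}^{\ell}r^{2j}\sum_{|\alpha|\le\ell,\ |\beta|\le2\ell}c_{j\alpha\beta}\,\partial^\alpha Q(x)\,\partial^\beta h(x),
\]
where the coefficients $c_{j\alpha\beta}$ depend only on $n$, $s$ and $\ell$.
\end{lemma}

\begin{proof}
We may take $x=0$. We apply $A_Q(\partial)$ to both sides of~\eqref{poisson} at the origin. The right-hand side becomes $\gamma_{n,s}\kappa^{-1}r^{-2\ell}\M_r(Qh)(0)$. The left-hand side of~\eqref{poisson} is $\sum_{i\ge0}b_ir^{-2i}|x|^{2i}h(x)$, where the $b_i$ are the Taylor coefficients of $(1-t)^{-s}$. Only the terms with $i\le\ell$ contribute, and the term $i=\ell$ gives a fixed multiple of $r^{-2\ell}Q(0)h(0)$. Multiplying by $r^{2\ell}$, we obtain the formula up to the value of the coefficient of $Q(0)h(0)$. The choice $Q=h=1$ shows that this coefficient is $1$.
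\end{proof}

For $Q=x_1$ and odd $h$, this contains the mean value formula of~\cite[Proposition~1.5]{DTV}. For related representation formulas of higher order, see~\cite{AJS}.

We will use the means after averaging in the radius. By Fubini's theorem,
\[
 \int_0^1\M_{tr}w(x)\,t^{n-1}dt=\int_{\R^n}w(x+ry)K(y)\,dy,\qquad
 K(y)=\kappa\int_{\max\{1,|y|\}}^\infty\frac{d\sigma}{(\sigma^2-1)^s\sigma^{n+2\ell+1}} .
\]
Since $K(y)\asymp(1+|y|)^{-n-2\ell-2s}$ and $|w|=w+2w^-$, it follows that
\begin{gather}
 \T(w;x,r)\le C\int_0^1\M_{tr}w(x)\,t^{n-1}dt+C'\,\T(w^-;x,r),\label{mean1}\\
 \int_0^1|\M_{tr}w(x)|\,t^{n-1}dt\le C\,\T(w;x,r).\label{mean2}
\end{gather}

\subsection{Estimates for $s$-harmonic functions}

The following division lemma is classical and goes back to Malgrange; compare~\cite[Section~7.3]{Hor}.

\begin{lemma}\label{lem:div}
Let $D\subset\C^n$ be a closed ball centered at $z_0$, let $f$ be holomorphic near $D$, and let $Q\in\PP_\ell$. Then $|f(z_0)|\,\|Q\|_D\le2^\ell\|Qf\|_D$.
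\end{lemma}

\begin{proof}
Restricting to the complex line through $z_0$ and a point of $\partial D$ where $|Q|$ is maximal, we may assume that $D$ is the unit disk of $\C$. Write $Q(z)=a\prod(z-z_i)$, and define $\widetilde Q$ by replacing each factor with $|z_i|<1$ by $1-\bar z_iz$. Then $|\widetilde Q|=|Q|$ on $\partial D$ and $\|Q\|_D\le2^\ell|\widetilde Q(0)|$. Now apply the maximum principle to $\widetilde Qf$.
\end{proof}

\begin{proposition}\label{prop:harm}
Let $h$ be $s$-harmonic in $B=B_r(x_0)$ and let $Q\in\PP_\ell\setminus\{0\}$. Then
\begin{equation}\label{harm1}
 \T(Qh;x_0,r)\le C\bigg(\frac{\|Q\|_B}{r^n}\int_B|h|\,dy+\T\big((Qh)^-;x_0,r\big)\bigg).
\end{equation}
Furthermore, there is $\delta=\delta(n,s,\ell)\in(0,\frac1{20})$ such that $\|Q\|_B\,|h|\le C\,\T(Qh;x_0,r)$ in the complex ball of radius $\delta r$ about any point of $B_{r/2}(x_0)$. In particular, for every $k\ge0$,
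\begin{equation}\label{harm2}
 \|Q\|_B\,\|D^kh\|_{B_{r/2}(x_0)}\le C_k\,r^{-k}\,\T(Qh;x_0,r).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $B=B_1$ and $\|Q\|_{B_1}=1$. Let $w=Qh$. By~\eqref{mean1}, for $x\in B_{1/2}$,
\[
 \T(w)\le C\int_0^1\M_{t/2}w(x)\,t^{n-1}dt+C'\,\T(w^-).
\]
We insert Lemma~\ref{lem:piz} and integrate in $x$ against a fixed nonnegative function in $C_c^\infty(B_{1/2})$ with integral $1$. Integrating by parts to remove the derivatives from $h$, we obtain~\eqref{harm1}.

Next, we claim that, for every $k\ge0$ and every unit vector $e$,
\begin{equation}\label{analytic}
 \|\partial_e^kw\|_{B_{1/2}}\le C^{k+1}k!\,\T(w).
\end{equation}
Fix $k\ge1$. We use a cutoff function of Ehrenpreis type. Let $\phi_0$ and $\psi$ be smooth probability densities supported in $(\frac18,\frac3{16})$ and $(-\frac1{32},\frac1{32})$, and let $\phi$ be the convolution of $\phi_0$ with $k$ copies of $k\psi(k\,\cdot)$. Then $\phi$ is supported in $(\frac1{16},\frac14)$, and $|\phi^{(i+j)}|\le C(Ck)^j$ for $i\le\ell$ and $j\le k$. Set
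\[
 \eta(t)=\sum_{i=0}^\ell\frac1{i!}\frac{d^i}{dt^i}\big(t^i\phi(t)\big).
\]
By Taylor's formula, $\int\eta p\,dt=p(0)$ for every polynomial $p$ of degree at most $\ell$. Therefore, by Lemma~\ref{lem:piz}, for $x\in B_{1/2}$,
\begin{equation}\label{repr}
 w(x)=\int\eta(t)\,\M_{\sqrt t}\,w(x)\,dt=\int_{\R^n}w(y)\,G(|x-y|^2)\,dy,
\end{equation}
where
\[
 G(\sigma)=\kappa\,\sigma^{-n/2-\ell}\int_{t<\sigma}\eta(t)\,t^{\ell+s}(\sigma-t)^{-s}\,dt .
\]
The function $G$ vanishes for $\sigma\le\frac1{16}$. To differentiate the convolution, we put the derivatives on $\eta(t)t^{\ell+s}$ if $\sigma\le1$, and on $(\sigma-t)^{-s}$ if $\sigma>1$. The Leibniz rule then gives
\[
 |G^{(j)}(\sigma)|\le C(Ck)^j(1+\sigma)^{-n/2-\ell-s-j}\qquad\text{for }0\le j\le k.
\]
Moreover,
\[
 \partial_e^k\big[G(|y|^2)\big]=\sum_{0\le i\le k/2}\frac{k!}{i!\,(k-2i)!}\,(2y\cdot e)^{k-2i}\,G^{(k-i)}(|y|^2),
\]
and $\frac{k!}{i!(k-2i)!}\le2^kk^i$. Hence this derivative is bounded by $C^{k+1}k^k(1+|y|)^{-n-2\ell-2s}$. Differentiating~\eqref{repr}, we obtain~\eqref{analytic}. The case $k=0$ follows directly from~\eqref{repr}.

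By polarization, \eqref{analytic} holds for all partial derivatives of order $k$. So, for a suitable $\delta<\frac1{20}$, we have $|w|\le C\T(w)$ in the closed complex ball of radius $2\delta$ about any $x\in B_{1/2}$. As observed after~\eqref{poisson}, $h$ is holomorphic near that ball. If $|z_0-x|\le\delta$ and $D$ is the complex ball of radius $\delta$ about $z_0$, then $\|Q\|_D\ge C^{-1}$, and Lemma~\ref{lem:div} yields $|h(z_0)|\le C\T(w)$. Finally, \eqref{harm2} follows from Cauchy's estimates.
\end{proof}

\section{Equations with zero-order terms}\label{sec:pot}

\subsection{Notation}

In this section $u$ is a solution in $B_1$ and $Q\in\PP_\ell$ satisfies $\|Q\|_{B_1}=1$. We write
\[
 N(x,r)=\T(Qu;x,r),\qquad q(x,r)=\|Q\|_{B_r(x)}.
\]
If $B=B_r(x)$ has closure in $B_1$, we decompose $u=h+v$, where $v$ is the Green potential of $-cu$ in $B$. Then $v=0$ outside $B$, and $h$ is $s$-harmonic in $B$. We call $h$ the \emph{replacement} of $u$ in $B$. We have
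\begin{equation}\label{green}
 \|v\|_B+r^s[v]_{C^s(\R^n)}\le Cr^{2s}\|u\|_B,\qquad \int_B|v|\,dy\le Cr^{2s}\int_B|u|\,dy.
\end{equation}
The first estimate is~\cite[Proposition~1.1]{RS}. The second holds because the Green function is symmetric and its integral in either variable is at most $Cr^{2s}$.

\subsection{Local boundedness and control of the tail}

\begin{lemma}\label{lem:three}
If $\overline{B_{2r}(x)}\subset B_1$, then
\begin{align}
 q(x,r)\,\|u\|_{B_r(x)}&\le C\,N(x,r),\label{bdd}\\
 N(x,r)&\le C\bigg(\frac{q(x,r)}{r^n}\int_{B_r(x)}|u|\,dy+\T\big((Qu)^-;x,r\big)\bigg),\label{tail1}\\
 N(x,r)&\le C\bigg(\frac1{r^n}\int_{B_r(x)}|Qu|\,dy+\T\big((Qu)^-;x,r\big)\bigg).\label{tail2}
\end{align}
\end{lemma}

\begin{proof}
For $y\in B_{2r}(x)$, let $d(y)=2-|y-x|/r$, and set $S=\sup_{B_{2r}(x)}d^{\,n+\ell}|u|<\infty$. Fix $y$ and let $t=rd(y)/2$. Applying~\eqref{harm2} to the replacement of $u$ in $B_t(y)$, and using~\eqref{green}, we find
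\[
 |u(y)|\le C\,\frac{N(y,t)}{q(y,t)}+Cr^{2s}\|u\|_{B_t(y)} .
\]
We have $d\ge d(y)/2$ in $B_t(y)$. Hence, by~\eqref{polynorm} and~\eqref{Tscale},
\[
 S\le C\,\frac{N(x,r)}{q(x,r)}+Cr^{2s}S .
\]
This proves~\eqref{bdd} when $r\le r_1$, for a suitable $r_1=r_1(n,s,\ell,\Lambda)$. For $r>r_1$ we apply this case to the balls $B_{r_1/2}(y)$ with $y\in B_r(x)$.

Estimate~\eqref{tail1} follows from~\eqref{harm1}, applied to the replacement in $B_r(x)$, and from the second bound in~\eqref{green}.

By the Remez inequality~\cite{BG}, the set where $|Q|<\varepsilon q(x,r)$ occupies a fraction at most $\omega(\varepsilon)$ of $B_r(x)$, where $\omega$ depends only on $n$ and $\ell$, and $\omega(\varepsilon)\to0$ as $\varepsilon\to0$. Using~\eqref{bdd} on this set, we get
\[
 \frac{q(x,r)}{r^n}\int_{B_r(x)}|u|\,dy\le\frac1{\varepsilon r^n}\int_{B_r(x)}|Qu|\,dy+C\omega(\varepsilon)N(x,r).
\]
We insert this in~\eqref{tail1} and fix $\varepsilon$ small enough to absorb the last term. This gives~\eqref{tail2}.
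\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $x\in B_{1/2}$. By~\eqref{bdd}, $\|u\|_{B_{1/8}(x)}\le C\T(Qu)$. If $u=h+v$ is the decomposition in $B_{1/8}(x)$, then~\eqref{green} and~\eqref{harm2} bound $[v]_{C^s(\R^n)}$ and $\|\nabla h\|_{B_{1/16}(x)}$ by $C\T(Qu)$. This proves the H\"older estimate. Claim~(a) follows from~\eqref{tail1} in $B_{1/4}$, since $(Qu)^-\le|u|$ in $B_1$.

To prove~(b), we fix $x\in B_{1/2}$ and write $N(r)=N(x,r)$ for $r\le\frac18$. Since $(Qu)^-$ vanishes in $B_1$,
\begin{equation}\label{neg}
 \T\big((Qu)^-;x,r\big)\le Cr^{2\ell+2s}\tau .
\end{equation}
Let $h_r$ be the replacement of $u$ in $B_r(x)$. By Lemma~\ref{lem:piz}, the function $t\mapsto\M_t(Qh_r)(x)$ agrees on $(0,r)$ with an even polynomial $p_r$ of degree at most $2\ell$. By~\eqref{green} and~\eqref{bdd},
\begin{equation}\label{close}
 |\M_t(Qu)(x)-p_r(t)|\le Cr^{2s}N(r)\qquad\text{for }0<t<r.
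\end{equation}
For $p(t)=\sum_{j=0}^\ell a_jt^{2j}$, we set $[p]_r=\sum_{j}|a_j|r^{2j-2\ell}$. This norm is nonincreasing in $r$, and
\[
 r^{2\ell}[p]_r\asymp\sup_{(0,r)}|p|\asymp\int_0^1|p(tr)|\,t^{n-1}dt .
\]
From~\eqref{mean1}, \eqref{mean2}, \eqref{neg} and~\eqref{close} we deduce that
\[
 r^{2\ell}[p_r]_r\le CN(r),\qquad N(r)\le Cr^{2\ell}\big([p_r]_r+\tau\big)+Cr^{2s}N(r).
\]
Consequently, if $r_0=r_0(n,s,\ell,\Lambda)$ is small enough, then
\begin{equation}\label{bN}
 b(r):=[p_r]_r+\tau\asymp r^{-2\ell}N(r)+\tau\qquad\text{for }r\le r_0 .
\end{equation}
Comparing~\eqref{close} at the radii $r$ and $r/2$, we see that $[p_r-p_{r/2}]_{r/2}\le Cr^{2s}b(r)$. Since $[p_r]_{r/2}\ge[p_r]_r$, this gives
\[
 b(r/2)\ge(1-Cr^{2s})\,b(r).
\]
The errors are summable along dyadic radii. So, after decreasing $r_0$, we have $b(2^{-k}r_0)\ge b(r_0)/2$ for all $k\ge0$. By~\eqref{bN}, and since $N(r_0)\asymp\T(Qu)$, we conclude that
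\[
 \T(Qu)\le C\big(r^{-2\ell}N(r)+\tau\big)
\]
for $r=2^{-k}r_0$, and hence for all $r\le\frac18$. Now~\eqref{tail2} and~\eqref{neg} give~(b) for $r\le\frac18$. The remaining radii follow from the case $r=\frac18$.
\end{proof}

\section{Division by harmonic polynomials and the Harnack inequality}\label{sec:quot}

Since $c$ is only bounded, $u$ need not be differentiable, and the regularity of $u/V$ requires an argument. We start with an observation of Brelot and Choquet~\cite{BC}, which is also the basis of the division results in~\cite{LM15}.

\begin{lemma}\label{lem:BC}
A real polynomial $R$ that divides a nonzero harmonic polynomial takes both signs in every neighborhood of each of its real zeros.
\end{lemma}

\begin{proof}
Suppose that $R(0)=0$ and that $RS\ne0$ is harmonic. Let $R_0$ and $S_0$ be the lowest order homogeneous parts of $R$ and $S$. Then $R_0S_0$ is a solid harmonic polynomial of degree larger than that of $S_0$. Hence $\int_{\partial B_1}R_0S_0^2=0$, and so $R_0$ takes both signs.
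\end{proof}

For a bounded function $w$ on $B_1$ and $Q\in\PP_\ell\setminus\{0\}$, we set
\[
 e(t)=\min_{a\in\R}\frac{\|w-aQ\|_{B_t}}{\|Q\|_{B_t}},\qquad d(t)=\min_{p\in\PP_\ell}\frac{\|w-p\|_{B_t}}{\|Q\|_{B_t}} .
\]

\begin{lemma}\label{lem:improve}
There is $\theta=\theta(n,\ell)\in(0,\frac12]$ such that, if $Q$ is harmonic and $w$ vanishes on $\{Q=0\}\cap B_1$, then $e(\theta)\le\frac12e(1)+Cd(1)$.
\end{lemma}

\begin{proof}
We first show that, if $p\in\PP_\ell$ vanishes on $\{Q=0\}\cap B_1$, then $p=fQ$ in $B_1$ for a smooth function $f$ with
\begin{equation}\label{pdiv}
 \|\nabla f\|_{B_{1/2}}\le C_0\,\|p\|_{B_1}/\|Q\|_{B_1},\qquad C_0=C_0(n,\ell)\ge1.
\end{equation}
Up to a constant factor, write $Q=Q_1Q_2$, where $Q_1$ collects the irreducible factors that have a zero in $B_1$, $Q_2>0$ in $B_1$, and $\|Q_1\|_{B_1}=\|Q_2\|_{B_1}=1$. By Lemma~\ref{lem:BC}, each irreducible factor $R$ of $Q_1$ changes sign in $B_1$, and so it divides $p$. By the same lemma, $R^2$ does not divide $Q$. Hence $p=Q_1p_1$, and $\|p_1\|_{B_1}\le C\|p\|_{B_1}$ by~\eqref{polynorm}.

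Consider all pairs $(Q_1,Q_2)$ of elements of $\PP_\ell$ of unit norm such that $Q_1Q_2$ is harmonic and $Q_2\ge0$ in $B_1$. They form a compact set, and for each of them $Q_2>0$ in $B_1$, by Lemma~\ref{lem:BC}. Thus $Q_2\ge C^{-1}$ in $B_{1/2}$, and $f=p_1/Q_2$ satisfies~\eqref{pdiv}.

Now let $\theta=1/(4C_0)$, and suppose that there are $Q_j$ and $w_j$ with $e_j(\theta)>\frac12e_j(1)+j\,d_j(1)$. Subtracting a multiple of $Q_j$ from $w_j$ and normalizing, we may assume that $\|Q_j\|_{B_1}=\|w_j\|_{B_1}=e_j(1)=1$. Since $e_j(\theta)$ is bounded, $d_j(1)\to0$. Along a subsequence, $Q_j\to Q$ and $w_j\to p\in\PP_\ell$ uniformly in $B_1$. By Lemma~\ref{lem:BC}, every zero of $Q$ in $B_1$ is a limit of zeros of $Q_j$, so $p$ vanishes there. By~\eqref{pdiv},
\[
 \limsup_{j\to\infty}e_j(\theta)\le\frac{\|p-f(0)Q\|_{B_\theta}}{\|Q\|_{B_\theta}}\le C_0\theta=\frac14,
\]
which contradicts $e_j(\theta)>\frac12$.
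\end{proof}

\begin{proposition}\label{prop:holder}
Let $Q\in\PP_\ell$ be harmonic, with $\|Q\|_{B_1}=1$, and let $u$ be a solution in $B_1$ with $Qu\ge0$ in $B_1$. Then $u=aQ$ in $B_{1/2}$, where $\|a\|_{C^\beta(B_{1/2})}\le C\,\T(Qu)$ and $\beta=\beta(n,s,\ell)>0$.
\end{proposition}

\begin{proof}
We may assume that $\T(Qu)=1$. By Lemma~\ref{lem:BC}, $u$ vanishes on $\{Q=0\}\cap B_1$. We fix $x\in B_{1/2}$, write $q(r)=q(x,r)$, and define $e(t)$ and $d(t)$ as above for $w=u$, with balls centered at $x$. For $t\le\frac18$, let
\[
 A(t)=1+\sup_{t\le r\le1/8}\frac{\|u\|_{B_r(x)}}{q(r)} .
\]
By~\eqref{bdd}, $A(\frac18)\le C$.

We first estimate $d(t)$. Since $q(r)\ge C^{-1}r^\ell$, estimates~\eqref{tail1} and~\eqref{neg} give $N(x,r)\le Cq(r)^2A(r)$. If $u=h+v$ is the decomposition in $B_r(x)$, then, by~\eqref{green} and~\eqref{harm2},
\[
 \|v\|_{B_r(x)}\le Cr^{2s}q(r)A(r),\qquad \|D^{\ell+1}h\|_{B_{r/2}(x)}\le Cr^{-\ell-1}q(r)A(r).
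\]
Comparing $u$ with the Taylor polynomial of $h$ at $x$, and using~\eqref{polynorm}, we obtain
\[
 d(t)\le C(r/t)^\ell\big(r^{2s}+(t/r)^{\ell+1}\big)A(t)\qquad\text{for }2t\le r\le\tfrac18 .
\]
For small $t$ we choose $r=t^{1-\gamma}$, with $\gamma=2s/(\ell+1+2s)$, and find that
\begin{equation}\label{dest}
 d(t)\le Ct^\gamma A(t).
\end{equation}
For the other values of $t\le\frac18$, this follows from $d(t)\le A(t)$.

Let $t_k=\theta^k/8$ and $e_k=e(t_k)$, and let $a_k$ attain the minimum defining $e_k$. By Lemma~\ref{lem:improve}, rescaled, and by~\eqref{dest},
\[
 e_{k+1}\le\tfrac12e_k+C\theta^{k\gamma}A(t_k).
\]
Fix $\lambda\in(\max\{\frac12,\theta^\gamma\},1)$. Since $e_0\le A(t_0)$ and $A(t_k)$ is nondecreasing in $k$, iteration gives $e_k+e_{k+1}\le C\lambda^kA(t_k)$. By~\eqref{polynorm},
\begin{equation}\label{cauchy}
 |a_{k+1}-a_k|\le C(e_k+e_{k+1})\le C\lambda^kA(t_k).
\end{equation}
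As $|a_0|\le2A(t_0)$, it follows that
\[
 A(t_k)\le1+C\max_{j\le k}\big(|a_j|+e_j\big)\le C+C\sum_{j<k}\lambda^jA(t_j).
\]
By the discrete Gronwall inequality, $A(t_k)\le C$ for all $k$. Then~\eqref{cauchy} shows that $a_k$ converges to a number $a(x)$ with $|a(x)|\le C$. Defining $\beta$ by $\theta^\beta=\lambda$, we have
\[
 \|u-a(x)Q\|_{B_t(x)}\le Ct^\beta q(x,t)\qquad\text{for }0<t\le\tfrac18 .
\]
Letting $t\to0$ gives $u(x)=a(x)Q(x)$. If $x,y\in B_{1/2}$ and $t=|x-y|\le\frac1{16}$, we apply the last estimate in $B_t(x)$ and in $B_{2t}(y)\supset B_t(x)$. Since $q(y,2t)\le Cq(x,t)$, we obtain $|a(x)-a(y)|\le Ct^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
By Proposition~\ref{prop:holder}, $u=aV$ with $\|a\|_{C^\beta(B_{1/2})}\le C\T(Vu)$. Since $V$ is homogeneous of degree $\ell$,
\[
 \lim_{r\to0}\frac1{r^{n+2\ell}}\int_{B_r}Vu\,dy=a(0)\int_{B_1}V^2\,dy .
\]
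Hence Theorem~\ref{thm:poly}(b) yields
\[
 \T(Vu)\le C\big(a(0)+\tau\big)\le C\Big(\inf_{B_\rho}a+\tau\Big)+C\rho^\beta\,\T(Vu).
\]
We fix $\rho$ small enough to absorb the last term, and we recall that $\sup_{B_{1/2}}a\le C\T(Vu)$.
\end{proof}

\begin{remark}\label{rem:examples}
For every $V$, there are many $s$-harmonic functions with $Vu\ge0$ in $\R^n$. Let $f$ be the radial profile of the $s$-harmonic function in the unit ball of $\R^{n+2\ell}$ with exterior datum $e^{-|y|^2}$. By Bochner's relation, $V(x)f(|x|)$ is an example. It shows that, for $n\ge2$, the exponent $2\ell$ in Theorem~\ref{thm:poly}(b) is optimal.

To break the symmetry, take a small ball $U\Subset\{|y|>1,\ V\ne0\}$ and $\phi\in C_c^\infty(U)$. Lemma~\ref{lem:hobson}, applied to $V(y+\cdot)$, shows that $V(x)|x-y|^{-n-2\ell}$ is obtained from $|x-y|^{-n}$ by a differential operator in $y$ with polynomial coefficients. Integrating by parts and using~\eqref{poisson}, we see that
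\[
 (1-|x|^2)^s\,V(x)\int_U\frac{\phi(y)\,dy}{|x-y|^{n+2\ell}}
\]
is the restriction to $B_1$ of an $s$-harmonic function whose exterior datum lies in $C_c^\infty(U)$. Any small multiple of this function can be added to $V(x)f(|x|)$.
\end{remark}

\section{Sign patterns that are not algebraic}\label{sec:nec}

The idea of prescribing derivatives by duality and then rescaling comes from~\cite{DSV}. We apply it to a convex cone in place of a linear space. We recall that a convex cone in a finite-dimensional space is either the whole space or is contained in a closed half-space.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
If~(i) holds, then $Qu\ge0$ a.e.\ for every $u$ that follows the pattern. We rescale $B_{2r}(x)$ to $B_1$, which preserves the degree of $Q$. Then~(ii) follows from Theorem~\ref{thm:poly}(b), applied to the ball $B_{1/4}$.

Suppose now that~(i) fails. It suffices to prove the approximation property, since this contradicts~(ii) when $g$ vanishes in $B_{1/4}$ but not in $B_{1/2}$. We take $x_0=0$.

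Let $\mathcal C$ be the convex cone of bounded functions that follow the pattern and have compact support in $\R^n\setminus\{0\}$. For $\phi\in\mathcal C$, set $F_\phi(x)=\int|x-y|^{-n}\phi(y)\,dy$ for $x$ near $0$. We claim that, for every $d$, the Taylor polynomials of degree $d$ of the functions $F_\phi$ at $0$ fill $\PP_d$. Otherwise, there is $A\in\PP_d\setminus\{0\}$ such that
\[
 0\le A(\partial)F_\phi(0)=\int_{\R^n}A^\sharp(y)\,\phi(y)\,dy\qquad\text{for all }\phi\in\mathcal C .
\]
Then $Q=|y|^{n+2d}A^\sharp$ is nonnegative a.e.\ in $E_+$ and nonpositive a.e.\ in $E_-$. By Lemma~\ref{lem:hobson}, $Q$ is a polynomial, and a nonzero homogeneous part of $A$ of degree $j$ gives a nonzero homogeneous part of $Q$ of degree $2d-j$. So~(i) holds, a contradiction.

Given $g$ and $\varepsilon$, we choose a polynomial $p=\sum_{|\alpha|\le d}p_\alpha x^\alpha$, positive on $\overline{B_1}$, with $|(1-|x|^2)^sp-g|\le\varepsilon/2$ in $B_1$. By the claim, there are $\phi_\alpha\in\mathcal C$ with $F_{\phi_\alpha}(x)=p_\alpha x^\alpha+O(|x|^{d+1})$. Then $\Phi_r=\sum_\alpha r^{-|\alpha|}\phi_\alpha$ belongs to $\mathcal C$, and
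\[
 F_{\Phi_r}(rx)=p(x)+O(r)\qquad\text{uniformly in }B_1\text{, as }r\to0 .
\]
For small $r$, define
\[
 u(x)=\begin{cases}(1-|x|^2/r^2)^s\,F_{\Phi_r}(x)&\text{if }|x|<r,\\[2pt]
 \gamma_{n,s}^{-1}\,(|x|^2/r^2-1)^s\,\Phi_r(x)&\text{if }|x|\ge r.\end{cases}
\]
By~\eqref{poisson}, $u$ is $s$-harmonic in $B_r$. It is positive in $B_r\subset E_+$, so it follows the pattern, and $|u(rx)-g(x)|\le\varepsilon$ in $B_1$.
\end{proof}

\begin{remark}\label{rem:radius}
The same argument shows that the radius $\rho$ in Theorem~\ref{thm:harnack} must depend on $\Lambda$, even for $V=x_1$. It is enough to consider functions of one variable. Fix $b\in(0,1)$ and $u_0\in C_c^\infty(\R)$ with $xu_0\ge0$ and $u_0=x(x-b)^2$ on $[-1,1]$. Let $\phi$ range over the functions in $C_c^\infty(\R\setminus\{0,b\})$ with $x\phi\ge0$, and write $L=(-\Delta)^s$.

The triples $(L\phi(0),L\phi(b),(L\phi)'(b))$ fill $\R^3$. Indeed, otherwise a nontrivial linear combination of $|y|^{-1-2s}$, $|y-b|^{-1-2s}$ and $(y-b)|y-b|^{-3-2s}$ would have the sign of $y$. The behavior at $0$ and at $b$ excludes the first and third functions, and the second does not change sign.

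So we can choose $u=u_0+\phi$ such that the smooth function $Lu$ vanishes at $0$ and has a double zero at $b$. Since $|u|\ge|x|(x-b)^2$ in $(-1,1)$, the potential $c=-Lu/u$ is bounded there. We have $xu\ge0$ in $\R$, and yet $u/x$ vanishes at $b$.
\end{remark}

\section{Additional results: arbitrary cones and an explicit inequality for half-spaces}\label{sec:add}

When $c=0$, no algebraic assumption is needed if the sign of $u$ is constant along rays.

\begin{theorem}\label{thm:cone}
Let $\Gamma\subset\R^n$ be a measurable cone with vertex at $0$. Let $u$ be $s$-harmonic and not identically zero in $B_1$, with $u\ge0$ a.e.\ in $\Gamma$ and $u\le0$ a.e.\ outside $\Gamma$.

Then there is a homogeneous polynomial $Q$, depending only on $\Gamma$, such that $\Gamma=\{Q>0\}$ up to a null set, $u/Q$ is real analytic in $B_{1/4}$, and
\[
 \sup_{B_{1/4}}\frac uQ\le C\inf_{B_\rho}\frac uQ ,
\]
where $C$ and $\rho$ depend only on $n$, $s$ and $\deg Q$. In particular, the quotient of any two such functions is analytic and satisfies the Harnack inequality in $B_\rho$.
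\end{theorem}

\begin{proof}
The expansion $u=\sum_{j\ge m}u_j$ into homogeneous polynomials, with $u_m\ne0$, converges locally uniformly in the complex ball $\{|z|<2/5\}$. Looking at the sign of $u$ near $0$ along almost every ray, we see that $\Gamma=\{u_m>0\}$ up to a null set. Let $Q$ be the product of the distinct irreducible factors of $u_m$ that change sign and have odd multiplicity. Then $u_m/Q$ does not change sign. So we can normalize $Q$ in such a way that $\|Q\|_{B_1}=1$ and $\Gamma=\{Q>0\}$ up to a null set. The polynomial $Q$ and its factors are homogeneous. We let $\ell=\deg Q$.

From now on we use only that $u$ is $s$-harmonic and $Qu\ge0$. Hence the same $Q$ serves for all the functions in the statement.

Let $R$ be an irreducible factor of $Q$, and let $Y$ be the set of zeros of $R$ at which $\nabla R\ne0$ and $Q/R\ne0$. Then $Y$ is a cone of dimension $n-1$, and $Q$ changes sign across it. Thus $u=0$ on $Y\cap B_1$. It follows that every $u_j$ vanishes on $Y$ and is divisible by $R$. Therefore $Q$ divides every $u_j$. By Lemma~\ref{lem:div}, the series $\sum_ju_j/Q$ converges locally uniformly in $\{|z|<2/5\}$ to a holomorphic function $a$, and $u=aQ$.

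Proposition~\ref{prop:harm}, Lemma~\ref{lem:div} and Cauchy's estimates now give $|a|+|\nabla a|\le C\T(Qu)$ in $B_{1/4}$. We conclude as in the proof of Theorem~\ref{thm:harnack}, with $\tau=0$.
\end{proof}

For a half-space and $c=0$, the inequality holds in the whole ball, with the constants that~\eqref{poisson} gives for positive $s$-harmonic functions in dimension $n+2$. The proof uses the passage to $\R^{n+2}$ from~\cite{DKTV}, but applies it to the \emph{even} part of $u$.

\begin{theorem}\label{thm:half}
Let $u$ be $s$-harmonic in $B_1$, with $x_1u\ge0$ in $\R^n$. Then, for all $x\in B_1$ with $x_1\ne0$,
\[
 \frac{(1-|x|^2)^s}{(1+|x|)^{n+2}}\,\partial_1u(0)\le\frac{u(x)}{x_1}\le\frac{(1-|x|^2)^s}{(1-|x|)^{n+2}}\,\partial_1u(0).
\]
\end{theorem}

\begin{proof}
Replacing $u$ by $u(r\,\cdot)$ and letting $r\to1^-$, we may assume that $u$ is $s$-harmonic near $\overline{B_1}$. By~\eqref{poisson},
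\[
 F(x):=(1-|x|^2)^{-s}u(x)=\int_{|y|>1}|x-y|^{-n}\,d\mu(y),
\]
where $y_1\,d\mu\ge0$. We write $x=(x_1,x')$, and for $(X,x')$ in the unit ball of $\R^3\times\R^{n-1}$ we set
\[
 H(X,x')=\frac1{4\pi}\int_{|y|>1}\int_{\mathbb S^2}\big(|X-y_1\omega|^2+|x'-y'|^2\big)^{-n/2}\,d\omega\,d\mu(y).
\]
This is a Newtonian potential in $\R^{n+2}$, so it is harmonic in the unit ball. It is radial in $X$, and $H(0,x')=F(0,x')=0$.

We claim that $H\equiv0$. If not, its lowest order Taylor term at the origin is a harmonic polynomial $\sum_{j\ge k}|X|^{2j}H_j(x')$ with $k\ge1$ and $H_k\ne0$. The coefficient of $|X|^{2k-2}$ in its Laplacian is $2k(2k+1)H_k\ne0$, a contradiction.

For $t\in[-1,1]$, let $\sigma_t^2=|x|^2+|y|^2-2x'\cdot y'-2tx_1y_1$, so that $\sigma_1=|x-y|$. The coordinate $\omega_1$ is uniformly distributed in $[-1,1]$. Subtracting $H((x_1,0,0),x')=0$ from $F(x)$ and integrating by parts in $t$, we therefore obtain
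\[
 F(x)=\int\Big(\sigma_1^{-n}-\frac12\int_{-1}^1\sigma_t^{-n}\,dt\Big)d\mu(y)
 =n\,x_1\int\!\!\int_{-1}^1\frac{1+t}2\,\sigma_t^{-n-2}\,dt\;y_1\,d\mu(y).
\]
Since $(1-|x|)|y|\le\sigma_t\le(1+|x|)|y|$ and $\partial_1u(0)=n\int|y|^{-n-2}y_1\,d\mu(y)$, the result follows.
\end{proof}

\end{document}
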